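\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cI}{\mathcal I}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\ul}{\mathrm{uloc}}

\begin{document}

\title[NLS in the modulation spaces $M^s_{p,q}(\R)$]{NLS in the modulation spaces $M^s_{p,q}(\R)$: the sharp ranges of wellposedness and unconditional uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the cubic nonlinear Schr\"odinger equation in $M^s_{p,q}(\R)$ for all $1\le p,q\le\infty$ and $s\in\R$. It has an analytic local solution map if and only if $s\ge0$ and either $q\le2$ or $s+\frac1q+\frac1{\max(p,2)}>\frac12$. This range contains the space $M_{\infty,2}(\R)$ of non-decaying data. Weak solutions in the extended sense are unconditionally unique if and only if $s\ge\max(0,\frac23-\frac1q)$, with strict inequality when $q>3$. In all other cases every datum in the closure of $C_c^\infty(\R)$ has infinitely many such solutions.
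\end{abstract}

\maketitle

\section{Introduction and main results}

We consider the Cauchy problem
\begin{equation}\label{nls}
\begin{cases} iu_t-u_{xx}\pm|u|^2u=0,& (t,x)\in(0,T)\times\R,\\ u(0,x)=u_0(x),& x\in\R,\end{cases}
\end{equation}
with $u_0$ in one of Feichtinger's modulation spaces $M^s_{p,q}(\R)$ \cite{F}. We ask for which indices there are solutions that depend smoothly on $u_0$, and for which indices they are unconditionally unique, that is, unique without reference to an auxiliary space \cite{Kato}. Both questions are answered here for all indices.

We first recall what is known about existence. If $q=1$ and $s\ge0$, or if $s>1/q'$, the space is an algebra and a contraction argument applies (see \cite{BO,CHKP}). Guo \cite{G} treated $M_{2,q}$ for $2\le q<\infty$, and Oh and Wang \cite{OW} showed that these solutions are global. Pattakos \cite{P} constructed weak solutions in the extended sense for $p=2$, $q\le2$, $s\ge0$ by differentiation by parts. Chaichenets, Hundertmark, Kunstmann and Pattakos \cite{CHKP} extended this to $2\le p<\frac{10q'}{q'+6}$, and Schippa \cite{S} treated $M_{4,2}$. The largest range for $s=0$ that we know of is due to Klaus \cite{K1}. It consists of $\frac1q>|1-\frac2p|$ and the segment $\frac1q=1-\frac2p$, $p\ge4$. For $p=\infty$ it contains only $q=1$, where the defocusing problem is now known to be globally wellposed \cite{K2}.

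Unconditional uniqueness holds in $H^{1/6}$ on the circle \cite{GKO} and on the line \cite{KOY}. In \cite{P} it is proved in $M^s_{2,q}$ for $q\le\frac32$, $s\ge0$ and for $\frac32<q\le2$, $s>\frac23-\frac1q$. In \cite{CHKP} this is extended to certain $2\le p\le3$. The negative results concern the circle. Christ \cite{C} proved nonuniqueness in $H^s$, $s<0$, for the renormalised equation. Building on the work of Gismondi, Ma, Pathak and Radu on gKdV \cite{GMPR}, Peng \cite{Peng} recently found a nonzero solution of the periodic cubic NLS with zero datum in $C_tH^s$ for all $s<\frac16$.

To define the spaces, fix $\sigma\in C_c^\infty((-1,1))$ with $\sum_{n\in\Z}\sigma(\xi-n)=1$, and let $\Box_n$ be the Fourier multiplier with symbol $\sigma(\xi-n)$. Then
\[
\|f\|_{M^s_{p,q}}=\big\|\jb n^s\|\Box_nf\|_p\big\|_{l^q(\Z)},\qquad M_{p,q}=M^0_{p,q}.
\]
We write $\cC_T$ for the space of bounded maps $[0,T]\to M^s_{p,q}$ that are continuous in $\cS'(\R)$, with the supremum norm. It contains $C([0,T];M^s_{p,q})$. The nonlinearity $\cN(u)=|u|^2u$ is understood in the sense of Christ \cite{C}.

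\begin{definition}\label{cut}
Multipliers $T_N$, $N\in\mathbb N$, form a sequence of Fourier cutoff operators if their symbols $m_N$ are compactly supported, uniformly bounded and converge pointwise to $1$. When $p>2$ we also require $m_N\in C^\infty$ and $\sup_N\|m_N^{(l)}\|_\infty<\infty$ for each $l$, so that $T_N$ acts on $L^p$.
\end{definition}

\begin{definition}\label{weak}
A function $u\in\cC_T$ with $u(0)=u_0$ is a weak solution in the extended sense of \eqref{nls} if, for every sequence of Fourier cutoff operators,
\[
iu_t-u_{xx}\pm\cN(T_Nu)\to0\quad\text{in }\mathcal D'((0,T)\times\R)\text{ as }N\to\infty.
\]
\end{definition}

For $p=2$ and $u\in C([0,T];M^s_{2,q})$ this is the notion used in \cite{P}. Throughout, $1\le p,q\le\infty$, $s\in\R$,
\[
\rho=\max(p,2),\qquad S(t)=e^{-it\partial_x^2}.
\]
Our first result concerns existence.

\begin{theorem}\label{thA}
Consider the condition
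\begin{equation}\tag{W}\label{W}
s\ge0,\quad\text{and either}\quad q\le2\quad\text{or}\quad s+\tfrac1q+\tfrac1\rho>\tfrac12 .
\end{equation}
\begin{enumerate}
\item[(a)] Assume \eqref{W} and let $R>0$. There are $T>0$ and a real analytic, Lipschitz map $u_0\mapsto u$ from the ball $\{\|u_0\|_{M^s_{p,q}}<R\}$ into $\cC_T$ such that $u$ is a weak solution in the extended sense of \eqref{nls}. If $q<\infty$, then $u\in C([0,T];M^s_{p,q})$. If $u_0\in\cS(\R)$, then $u$ is the classical solution.
\item[(b)] If \eqref{W} fails, then for every $T>0$ the estimate
\begin{equation}\label{cubic}
\|\cA(f)\|_{M^s_{p,q}}\lesssim\|f\|_{M^s_{p,q}}^3\quad(f\in\cS(\R)),\qquad \cA(f):=\int_0^TS(T-t)\cN(S(t)f)\,dt,
\end{equation}
is false. Hence the classical solution map has no $C^3$ extension to a neighbourhood of $0$ in $M^s_{p,q}$.
\end{enumerate}
\end{theorem}

\begin{remark}
The space $M_{\infty,2}$, which satisfies \eqref{W}, contains $L^2(\R)$ and all locally square integrable periodic functions of any period. So part (a) applies to arbitrary finite sums of such functions. Illposedness of the type (b) for $s<0$ already appears in \cite{K1}. It does not exclude a merely continuous flow, which exists for example in $H^s(\R)$ for $s>-\frac12$ \cite{HKV}.
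\end{remark}

The next two theorems settle unconditional uniqueness. They involve the condition
\begin{equation}\tag{U}\label{U}
s\ge\max\big(0,\tfrac23-\tfrac1q\big),\quad\text{with strict inequality if }q>3,
\end{equation}
which implies \eqref{W} and does not depend on $p$.

\begin{theorem}\label{thB}
Assume \eqref{U}. For every $T>0$ and $u_0\in M^s_{p,q}$, problem \eqref{nls} has at most one weak solution in the extended sense in $\cC_T$.
\end{theorem}

\begin{theorem}\label{thC}
Assume that \eqref{U} fails, and let $M^\circ$ be the closure of $C_c^\infty(\R)$ in $M^s_{p,q}$. For all $T,\varepsilon>0$ and $U\in C([0,T];M^\circ)$ there is a weak solution in the extended sense $u\in C([0,T];M^\circ)$ with
\[
u(0)=U(0),\qquad \|u-U\|_{\cC_T}\le\varepsilon .
\]
In particular, every $u_0\in M^\circ$ is the datum of infinitely many such solutions.
\end{theorem}

\begin{remark}
We have $M^\circ=M^s_{p,q}$ when $p,q<\infty$. Thus the threshold $\frac23-\frac1q$ of \cite{P} cannot be lowered. For $q\ge\frac32$ it is attained exactly when $q\le3$. Theorem \ref{thC} applies in particular to every $u_0\in L^2(\R)$.
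\end{remark}

We do not use an infinite differentiation by parts. Theorem \ref{thA} is proved by a contraction in $L^p$-based versions of Bourgain's spaces \cite{B1}, with $l^1$ summation over the modulations as in \cite{T}. Frequencies are summed by H\"older's and Young's inequalities as in \cite{P}, and the third derivative test in (b) goes back to \cite{B2}. For Theorem \ref{thB} we show that $S(-t)u(t)$ is automatically H\"older continuous, and conclude with an estimate in the spirit of the nonlinear Young integral of Chouk and Gubinelli \cite{CG}. No spatial decay is needed for this. Theorem \ref{thC} follows the scheme of \cite{C,GMPR,Peng}. The cancellation of the error by two carriers, the use of concentrated profiles with nonnegative Fourier coefficients, and the negative Wiener norm are all found in \cite{Peng}. What we add is the passage to the line and to arbitrary data, and a logarithmically concentrated profile that reaches the endpoint for $q>3$.

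We will use the following standard facts. The Galilean identity
\begin{equation}\label{gal}
S(t)(e^{inx}f)(x)=e^{inx+in^2t}(S(t)f)(x+2nt)
\end{equation}
and Young's inequality give, uniformly in $n$,
\begin{equation}\label{bern}
\|S(t)f\|_{p_2}\lesssim\jb t\|f\|_{p_1}\qquad\text{if }\operatorname{supp}\hat f\subset[n-2,n+2]\text{ and }p_1\le p_2 .
\end{equation}
For $s\ge0$ and $p\le\tilde p$ we have $M^s_{p,q}\hookrightarrow M_{\tilde p,r}$ if $r\ge q$ or $\frac1r<s+\frac1q$. Moreover $M_{\rho,\rho'}\hookrightarrow L^\rho$, and dilations are isomorphisms of $M^s_{p,q}$. We also need two classical inequalities, due to Pitt (see \cite{BeH}) and to Hardy, Littlewood and Paley (see \cite[Ch.~XII]{Z}):
\begin{equation}\label{pitt}
\|g\|_{L^3(\R)}\lesssim\big\||\xi|^{\frac23-\frac1q}\hat g\big\|_{L^q(\R)}\quad(\tfrac32\le q\le3),\qquad
\Big\|\sum_{j\ge1}c_je^{ijx}\Big\|_{L^3(\mathbb T)}^3\lesssim\sum_{j\ge1}j|c_j|^3 .
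\end{equation}

The Fourier transform is normalised so that $\widehat{fg}=\hat f*\hat g$. We write $\|f\|_{L^a_\ul}=\sup_y\|f\|_{L^a(y,y+1)}$. The letters $\mu,\nu,A,B,H$ denote dyadic numbers $1,2,4,\dots$. We fix an even $\psi\in C_c^\infty((-2,2))$ with $0\le\psi\le1$ and $\psi=1$ on $[-1,1]$.

Subsections 2.1 and 2.2 contain the linear and the trilinear estimates. Theorems \ref{thA}, \ref{thB} and \ref{thC} are proved in Subsections 2.3, 2.4 and 2.5.

\section{Proof of the main theorems}

\subsection{Function spaces and linear estimates}

Put $\cL=\partial_t+i\partial_x^2$, so that \eqref{nls} reads $\cL u=\pm i\cN(u)$. The symbol of $\cL$ is $i(\tau-\xi^2)$. Let $Q_{\le\mu}$ have symbol $\psi((\tau-\xi^2)/\mu)$, and put $Q_\mu=Q_{\le\mu}-Q_{\le\mu/2}$ with $Q_{\le1/2}=0$. The function $u_{n,\mu}=\Box_nQ_\mu u$ has spectrum in
\[
R_{n,\mu}=\{(\tau,\xi):|\xi-n|\le1,\ |\tau-\xi^2|\le2\mu\}.
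\]
A multiplier with symbol $m((\tau-\xi^2)/\mu)$, $m\in C_c^\infty$, has the form
\begin{equation}\label{ker}
u\mapsto\int_\R\mu K(\mu t')S(t')u(t-t')\,dt',\qquad K\in\cS(\R).
\end{equation}
By \eqref{bern}, on functions with spatial spectrum in $[n-2,n+2]$ it maps
\begin{equation}\label{bern2}
L^{a_1}_tL^{p_1}_x\to L^{a_2}_tL^{p_2}_x\quad\text{with norm }\lesssim\mu^{\frac1{a_1}-\frac1{a_2}}\qquad(a_1\le a_2,\ p_1\le p_2).
\end{equation}
The same bound therefore compares these two norms of any function with spectrum in $R_{n,\mu}$. For $\mu\ge2$, the operator $\cL^{-1}$ acts on the range of $Q_\mu$ as $\mu^{-1}$ times a multiplier \eqref{ker}.

Assume \eqref{W}. We fix a finite $r\in[1,q]$ such that $\|a\|_{l^r}\lesssim\|\jb n^sa_n\|_{l^q}$ and one of the following holds:
\begin{equation}\label{cases}
\text{(i) } r<2;\qquad\text{(ii) } r=q=2;\qquad\text{(iii) } r>2\text{ and }\tfrac1r+\tfrac1\rho>\tfrac12 .
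\end{equation}
If $q\le2$ or $s=0$, take $r=q$. Otherwise take any $r\ne2$ with $\max(\frac1q,\frac12-\frac1\rho)<\frac1r<\min(1,s+\frac1q)$. Write $\|\cdot\|_{\rho,p}$ for the norm of $L^\rho_tL^p_x(\R^2)$ and define
\[
[u]^\pm_{n,p}=\sum_\mu\mu^{\pm\frac12}\|u_{n,\mu}\|_{\rho,p},\qquad
\|u\|_{X^\pm}=\big\|\jb n^s[u]^\pm_{n,p}\big\|_{l^q},\qquad
\|u\|_{Y^\pm}=\big\|[u]^\pm_{n,\rho}\big\|_{l^r}.
\]
These norms define Banach spaces $X^\pm\hookrightarrow Y^\pm\hookrightarrow\cS'(\R^2)$, and $Y^\pm$ is the space $X^\pm$ for the indices $(\rho,r,0)$.

By \eqref{bern2}, $\sup_t\|\Box_nu(t)\|_p\lesssim[u]^+_{n,p}$. Each $u_{n,\mu}$ is continuous in $t$ with values in $L^p$, since its spectrum is compact. Hence restriction maps $X^+$ boundedly into $\cC_1$, and into $C([0,1];M^s_{p,q})$ if $q<\infty$.

Fix $\eta\in C_c^\infty(\R)$ with $\eta=1$ on $[0,1]$, and let $\cI F=\eta(t)\int_0^tS(t-t')F(t')\,dt'$. For $F\in X^-$ this means $\sum_{n,\mu}\cI F_{n,\mu}$.

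\begin{lemma}\label{lin}
We have $\|\eta S(t)f\|_{X^+}\lesssim\|f\|_{M^s_{p,q}}$ and $\|\cI F\|_{X^+}\lesssim\|F\|_{X^-}$. Moreover $\cI F(0)=0$, and $\cL\cI F=F$ on $(0,1)\times\R$.
\end{lemma}

\begin{proof}
Let $w$ have spatial spectrum in $[n-1,n+1]$. Then $\|Q_\nu w\|_{\rho,p}\lesssim\|w\|_{\rho,p}$, and for $\nu\ge2$ also $\|Q_\nu w\|_{\rho,p}\lesssim\nu^{-1}\|\cL w\|_{\rho,p}$. So for every $\Lambda\ge1$
\begin{equation}\label{interp}
\sum_\nu\nu^{\frac12}\|Q_\nu w\|_{\rho,p}\lesssim\Lambda^{\frac12}\|w\|_{\rho,p}+\Lambda^{-\frac12}\|\cL w\|_{\rho,p}.
\end{equation}
With $\Lambda=1$ this bounds $w=\eta S(t)\Box_nf$ by $\|\Box_nf\|_p$, and $w=\cI F_{n,1}$ by $\|F_{n,1}\|_{\rho,p}$.

For $\mu\ge2$ put $G=\cL^{-1}F_{n,\mu}$, so that $\cI F_{n,\mu}=\eta G-\eta S(t)G(0)$. We have $\|G\|_{\rho,p}\lesssim\mu^{-1}\|F_{n,\mu}\|_{\rho,p}$, and $\|G(0)\|_p\lesssim\mu^{-1/2}\|F_{n,\mu}\|_{\rho,p}$ by \eqref{bern2}. Apply \eqref{interp} to the first term with $\Lambda=\mu$ and to the second with $\Lambda=1$. Both are bounded by $\mu^{-1/2}\|F_{n,\mu}\|_{\rho,p}$. Summation gives the estimates. The two identities hold termwise.
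\end{proof}

\subsection{The trilinear estimate}

The following bilinear estimates are needed only in case (iii). Parts (a) and (b) are $L^\rho$ versions of the usual bilinear $L^2$ estimates, and (c) serves for the resonant interactions. Let $\Psi_\Lambda$ be the multiplier with symbol $\psi(\tau/\Lambda)$.

\begin{lemma}\label{bil}
Let $I\subset\Z$ be finite and $c\in\Z$. For $m\in I$ let $f_m,g_m\in L^\rho(\R^2)$, where $g_m$ has spectrum in $R_{m,\nu}$. Put
\[
\Theta=(\mu\nu)^{\frac1\rho}\big\|\,\|f_m\|_\rho\|g_m\|_\rho\big\|_{l^{\rho'}(I)} .
\]
\begin{enumerate}
\item[(a)] If $f_m$ has spectrum in $R_{m+c,\mu}$ and $|c|\ge5$, then $\|\sum f_m\bar g_m\|_\rho\lesssim|c|^{-1/\rho}\Theta$.
\item[(b)] If $f_m$ has spectrum in $R_{c-m,\mu}$ and $\jb{c-2m}\sim H$ on $I$, then $\|\sum f_mg_m\|_\rho\lesssim H^{-1/\rho}\Theta$.
\item[(c)] If $f_m$ has spectrum in $R_{m+c,\mu}$, $|c|\le13$, $\jb m\sim B$ on $I$ and $\Lambda\ge1$, then
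\[
\Big\|\Psi_\Lambda\sum f_m\bar g_m\Big\|_{L^\rho_tL^\infty_x}\lesssim(\Lambda/B)^{\frac1\rho}\Theta .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The multiplier $\psi(\xi-n)\psi((\tau-\xi^2)/2\mu)$ equals $1$ on $R_{n,\mu}$ and is uniformly bounded on every Lebesgue space. Insert such multipliers in front of $f_m$ and $g_m$, so that the sums become bilinear maps of arbitrary sequences. Multiplying $f_m$ and $g_m$ by reciprocal constants, we may assume $\|f_m\|_\rho=\|g_m\|_\rho$. It therefore suffices to bound these maps on $l^{2\rho'}(L^\rho)\times l^{2\rho'}(L^\rho)$. For $\rho=\infty$ the triangle inequality does this. By bilinear complex interpolation \cite[Theorem 4.4.1]{BL}, it remains to treat $\rho=2$, with the widths of the sets $R_{n,\mu}$ doubled.

(a) The Fourier transform of the sum at $(\tau,\kappa)$ is
\[
\sum_m\iint\hat f_m(\tau+\tau',\kappa+\xi)\overline{\hat g_m(\tau',\xi)}\,d\tau'd\xi .
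\]
By Cauchy--Schwarz it suffices to show that the contributing $(m,\tau',\xi)$ form a set of measure $O(\mu\nu/|c|)$. Given $\xi$, there are at most five values of $m$, and $\tau'$ lies in an interval of length $O(\min(\mu,\nu))$. Also $|\tau+\xi^2-(\xi+\kappa)^2|\lesssim\max(\mu,\nu)$ and $|\kappa|\sim|c|$. This confines $\xi$ to an interval of length $O(\max(\mu,\nu)/|c|)$.

(b) We argue in the same way, with the constraint $|\tau-\xi^2-(\kappa-\xi)^2|\lesssim\max(\mu,\nu)$. For large $H$ we have $|2\xi-\kappa|\sim H$, so the set of $\xi$ has measure $O(\max(\mu,\nu)/H)$. For bounded $H$ it has measure $O(1)$, because $I$ has $O(1)$ elements.

(c) For bounded $B$ there are $O(1)$ terms and \eqref{bern2} suffices. So let $|m|\sim B$ be large. By conjugation we may assume $\mu\le\nu$. Put $F_m(\omega,\xi)=|\hat f_m(\omega+\xi^2,\xi)|$, and define $G_m$ from $g_m$ in the same way. The Fourier transform of $f_m\bar g_m$ is dominated by
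\[
W_m(\tau,\kappa)=\iint F_m(\omega+\tau-2\kappa\xi-\kappa^2,\xi+\kappa)\,G_m(\omega,\xi)\,d\omega\,d\xi .
\]
By the inequalities of Minkowski and Plancherel it is enough to bound
\[
\Sigma=\int\Big\|\sum_mW_m(\cdot,\kappa)\Big\|_{L^2(|\tau|\le2\Lambda)}d\kappa .
\]
On the support of the integrand of $W_m$ we have $|\kappa|\le17$, $|\omega|\lesssim\nu$ and $|\omega+\tau-2\kappa m|\lesssim\mu$. Thus only $|\kappa|\lesssim\max(\Lambda,\nu)/B$ contributes to $\Sigma$. We may also replace $G_m$ by its restriction $G_m^\kappa$ to $|\omega-2\kappa m|\lesssim\max(\Lambda,\mu)$. For fixed $\xi$, the integral in $\omega$ is a convolution with a function supported in an interval of length $O(\mu)$. Estimate it by Young's inequality, in $L^2_\tau$ or in $L^\infty_\tau$, and then use Cauchy--Schwarz in $\xi$. This gives
\begin{equation}\label{Wm}
\|W_m(\cdot,\kappa)\|_{L^2(|\tau|\le2\Lambda)}\lesssim\min(\Lambda,\mu)^{\frac12}\|F_m\|_2\|G_m^\kappa\|_2 .
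\end{equation}

Suppose $\Lambda\le\nu$. By Fubini, $\int\|G^\kappa_m\|_2^2\,d\kappa\lesssim\max(\Lambda,\mu)B^{-1}\|G_m\|_2^2$. Cauchy--Schwarz over $|\kappa|\lesssim\nu/B$, and then over the $O(B)$ values of $m$, yields
\[
\Sigma\lesssim(\Lambda\mu\nu)^{\frac12}B^{-1}\sum_m\|f_m\|_2\|g_m\|_2\lesssim(\Lambda/B)^{\frac12}\Theta .
\]
Suppose $\Lambda>\nu$. The function $W_m(\cdot,\kappa)$ is supported in $|\tau-2\kappa m|\lesssim\nu$, and these intervals overlap $O(\nu/|\kappa|)$ times. So \eqref{Wm} gives
\[
\Sigma\lesssim\Theta\int_{|\kappa|\lesssim\Lambda/B}|\kappa|^{-\frac12}\,d\kappa\lesssim(\Lambda/B)^{\frac12}\Theta .\qedhere
\]
\end{proof}

\begin{proposition}\label{tri}
If $u^1,u^2,u^3\in X^+$ have compact spatial spectrum, then
\begin{equation}\label{triest}
\|u^1\overline{u^2}u^3\|_{X^-}\lesssim\sum_{i=1}^3\|u^i\|_{X^+}\prod_{l\ne i}\|u^l\|_{Y^+}.
\end{equation}
\end{proposition}

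\begin{proof}
Put $a^i_m=[u^i]^+_{m,\rho}\lesssim[u^i]^+_{m,p}$. For fixed $n$ we expand $\mu^{-1/2}\Box_nQ_\mu(u^1\overline{u^2}u^3)$ into the terms
\begin{equation}\label{term}
\mu^{-\frac12}\Box_nQ_\mu\big(u^1_{n_1,\mu_1}\overline{u^2_{n_2,\mu_2}}\,u^3_{n_3,\mu_3}\big),
\end{equation}
which are to be measured in $\|\cdot\|_{\rho,p}$ and summed, also over $\mu$. They vanish unless
\[
n_1=n-k,\qquad n_3=n-j,\qquad n_2=n-k-j+\iota,\qquad|\iota|\le3 .
\]
Call such a triple \emph{resonant} if $\min(|k|,|j|)\le10$. If $\xi=\xi_1-\xi_2+\xi_3$, then $\xi^2-\xi_1^2+\xi_2^2-\xi_3^2=2(\xi-\xi_1)(\xi-\xi_3)$. Hence a nonresonant term vanishes unless
\begin{equation}\label{mod}
\mu_*:=\max(\mu,\mu_1,\mu_2,\mu_3)\gtrsim|kj| .
\end{equation}

We begin with a crude bound. Place the factor with the largest $\mu_i$ in $L^\rho_{t,x}$, and the other two in $L^\infty_tL^\rho_x$ and $L^\infty_{t,x}$. Since $\rho/2\le p$ and $\rho\ge2$, \eqref{bern2} bounds \eqref{term} by
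\[
\mu^{-\frac12}\big(\max_i\mu_i\big)^{-\frac12}\prod_i\mu_i^{\frac12}\|u^i_{n_i,\mu_i}\|_\rho .
\]
So, for any one triple and any $\Lambda\ge1$,
\begin{equation}\label{crude}
\text{the terms with }\mu_*\ge\Lambda\text{ contribute }\lesssim\Lambda^{-\frac12}a^1_{n_1}a^2_{n_2}a^3_{n_3}.
\end{equation}

Let $b_n$ be the $l^r$ norm of $a^1_{n_1}a^2_{n_2}a^3_{n_3}$ over all triples with $|n_1-n_2+n_3-n|\le3$. We have $\jb n^s\lesssim\sum_i\jb{n_i}^s$. Young's inequality $l^{q/r}*l^1*l^1\subset l^{q/r}$ therefore bounds $\|\jb n^sb_n\|_{l^q}$ by the right side of \eqref{triest}.

\emph{Nonresonant triples, cases (i) and (ii).} By \eqref{mod} and \eqref{crude} their contribution is at most a constant times $\sum|kj|^{-1/2}a^1_{n_1}a^2_{n_2}a^3_{n_3}$. In case (i) this is $O(b_n)$ by H\"older's inequality, since $r'>2$. In case (ii) we move the weight $\jb n^s$ to one of the sequences and use duality. It then suffices to show, for nonnegative sequences, that
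\begin{equation}\label{schur}
\sum_{n,k,j}\frac{a_{n-k}\,a'_{n-k-j}\,a''_{n-j}\,d_n}{\jb k^{1/2}\jb j^{1/2}}\lesssim\|a\|_2\|a'\|_2\|a''\|_2\|d\|_2 .
\end{equation}
Let $w=(\jb{k-j}/\jb{k+j})^{1/4}$. By Cauchy--Schwarz, the square of the left side is at most
\[
\sum_{n,k,j}\frac{w\,(a_{n-k}a''_{n-j})^2}{\jb k^{1/2}\jb j^{1/2}}\ \cdot\ \sum_{n,k,j}\frac{w^{-1}(a'_{n-k-j}d_n)^2}{\jb k^{1/2}\jb j^{1/2}} .
\]
Fix $l=k-j$ in the first sum and $l=k+j$ in the second. Then \eqref{schur} follows from
\[
\sup_l\sum_k\frac{\jb l^{1/4}}{\jb{2k-l}^{1/4}\jb k^{1/2}\jb{k-l}^{1/2}}<\infty .
\]
To see this, note that the singularities at $k=0,l/2,l$ contribute $O(1)$ on $|k|\le2\jb l$, and that the summand is $O(\jb l^{1/4}|k|^{-5/4})$ elsewhere.

\emph{Nonresonant triples, case (iii).} Here $\rho<\infty$ and $\rho'\le2<r$. Fix $\iota$ and restrict to $|k|\sim A$, $|j|\sim B$. We claim that this block contributes $O((AB)^{-\delta}b_n)$ for some $\delta>0$, which can be summed over $A$ and $B$.

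By \eqref{crude}, the terms with $\mu_*\ge(AB)^4$ contribute $O((AB)^{-1}b_n)$. There remain $O(\log^4(AB))$ choices of the modulations, and we fix one with $\mu_*\gtrsim AB$. Let $i=1$ if $\mu=\mu_*$, and otherwise choose $i$ with $\mu_i=\mu_*$. For fixed $n_i$, let $V$ be the sum, over the remaining frequencies, of the products of the other two factors. The terms with this value of $n_i$ contribute
\begin{equation}\label{oneV}
\lesssim(AB)^{-\frac12}a^i_{n_i}\|V\|_\rho .
\end{equation}
Indeed, if $\mu=\mu_*$ we place $u^1_{n_1,\mu_1}$ in $L^\infty_tL^\rho_x$. Otherwise we use $\|u^i_{n_i,\mu_i}\|_\rho\le\mu_*^{-1/2}a^i_{n_i}$. The product is then in $L^{\rho/2}_{t,x}$, and \eqref{bern2} costs a factor $\mu^{1/\rho}\le\mu^{1/2}$.

If $i=1$, Lemma \ref{bil}(a) applies to $V$ with $c=k-\iota$, and $|c|\sim A$. H\"older's inequality over the $O(A)$ values of $n_1$, and then over the $O(AB)$ triples of the block, gives the bound
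\[
(AB)^{-\frac12}\|a^1_{n_1}a^2_{n_2}a^3_{n_3}\|_{l^{\rho'}}\lesssim(AB)^{\frac12-\frac1\rho-\frac1r}b_n .
\]
The exponent is negative by \eqref{cases}. The case $i=3$ is symmetric.

If $i=2$, we split the block further according to $\jb{k-j}\sim H\lesssim A+B$, at the cost of another logarithm. Now $n_2$ takes $O(A+B)$ values, and Lemma \ref{bil}(b) gives
\[
(AB)^{-\frac12}\Big(\frac{A+B}H\Big)^{\frac1\rho}\|a^1_{n_1}a^2_{n_2}a^3_{n_3}\|_{l^{\rho'}} .
\]
Unless $A\sim B$, we have $H\sim A+B$ and conclude as before. If $A\sim B$, there are $O(BH)$ triples, and the bound becomes
\[
B^{-\frac1r}H^{1-\frac2\rho-\frac1r}b_n\lesssim\big(B^{-\frac1r}+B^{1-\frac2\rho-\frac2r}\big)b_n .
\]
Both exponents are negative, so the claim follows.

\emph{Resonant triples.} By symmetry we may assume $|k|\le10$. Fix $k$ and $\iota$. Then $n_2=m$ and $n_3=m+c$ with $c=k-\iota$, where $m$ runs over a subset of $\Z$. It suffices to bound the contribution by
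\begin{equation}\label{res}
[u^1]^+_{n-k,p}\,\|a^2\|_{l^r}\|a^3\|_{l^r}.
\end{equation}
For $r\le2$ this follows from \eqref{crude} with $\Lambda=1$.

In case (iii), the Galilean map $u\mapsto e^{-inx+in^2t}u(t,x-2nt)$ allows us to take $n=0$. Restrict to $\jb m\sim B$. By \eqref{crude}, the terms with $\mu_*\ge(2B)^4$ contribute $O(B^{-1})$ times \eqref{res}. Fix one of the $O(\log^4(2B))$ other choices of modulations, and let $V=\sum_mu^3_{m+c,\mu_3}\overline{u^2_{m,\mu_2}}$. The time frequencies of $u^1_{-k,\mu_1}$ and of the output are $O(\mu_1)$ and $O(\mu)$. So we may replace $V$ by $\Psi_\Lambda V$ with $\Lambda\sim\max(\mu,\mu_1)$.

Place $u^1_{-k,\mu_1}$ in $L^\infty_tL^p_x$ if $\mu\ge\mu_1$, and in $L^\rho_tL^p_x$ otherwise. By \eqref{bern2} and Lemma \ref{bil}(c), we obtain in both cases the bound
\[
\Lambda^{-\frac12}[u^1]^+_{-k,p}\|\Psi_\Lambda V\|_{L^\rho_tL^\infty_x}\lesssim[u^1]^+_{-k,p}\,B^{-\frac1\rho}\|a^2_ma^3_{m+c}\|_{l^{\rho'}(\jb m\sim B)} .
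\]
By H\"older's inequality this is at most a constant times $B^{-1/\rho}+B^{1-2/\rho-2/r}$ times \eqref{res}. The sum over $B$ converges, and the proof is complete.
\end{proof}

\subsection{Existence of weak solutions in the extended sense}

\begin{proof}[Proof of Theorem \ref{thA}(a)]
Functions with compact spatial spectrum are dense in $Y^+$, because $r<\infty$. Proposition \ref{tri} for the indices $(\rho,r,0)$ therefore extends the product to a bounded real trilinear map $(Y^+)^3\to Y^-$. We write $\cN(u)$ for its value on the diagonal. By frequency truncation and Fatou's lemma, \eqref{triest} holds for all $u^i\in X^+$.

For $0<\epsilon\le1$ give $X^+$ the equivalent norm $\|u\|_\epsilon=\|u\|_{Y^+}+\epsilon\|u\|_{X^+}$. By Lemma \ref{lin} and \eqref{triest},
\[
\|\cI(u^1\overline{u^2}u^3)\|_\epsilon\le C\|u^1\|_\epsilon\|u^2\|_\epsilon\|u^3\|_\epsilon
\]
with $C$ independent of $\epsilon$. Hence there is $\delta>0$, independent of $\epsilon$, with the following property. If $\|u_0\|_{M_{\rho,r}}+\epsilon\|u_0\|_{M^s_{p,q}}<\delta$, then
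\[
u=\eta S(t)u_0\pm i\,\cI\cN(u)
\]
has a solution with $\|u\|_\epsilon\lesssim\delta$, which is unique in a small ball of $Y^+$. It is given by a convergent power series in $u_0$ and is a Lipschitz function of $u_0$. It satisfies $u(0)=u_0$ and $\cL u=\pm i\cN(u)$ on $(0,1)\times\R$.

Let $T_N$ be Fourier cutoff operators. Then $T_Nu_{n,\mu}\to u_{n,\mu}$ in $L^\rho_{t,x}$, with $\|T_Nu_{n,\mu}\|_\rho\lesssim\|u_{n,\mu}\|_\rho$ uniformly. For $\rho=2$ this is Plancherel's theorem. For $p>2$ it holds because the kernels of $(m_N-1)\psi(\cdot-n)$ are uniformly bounded in $L^1$ and tend to $0$ there. By dominated convergence $T_Nu\to u$ in $Y^+$, and so $|T_Nu|^2T_Nu\to\cN(u)$ in $Y^-$. Thus $u$ is a weak solution in the extended sense on $[0,1]$.

Large data are handled by the scaling $u\mapsto\lambda u(\lambda^2t,\lambda x)$ with $0<\lambda\le1$, which preserves Definitions \ref{cut} and \ref{weak}. Each block of $f_\lambda=\lambda f(\lambda\,\cdot)$ involves $O(1/\lambda)$ blocks of $f$, and each block of $f$ is used $O(1)$ times. From $M_{\rho,\rho'}\hookrightarrow L^\rho$ and H\"older's inequality we get
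\[
\|f_\lambda\|_{M_{\rho,r}}\lesssim\lambda^{1-\frac1\rho}\lambda^{-\max(\frac1{\rho'}-\frac1r,0)}\|f\|_{M_{\rho,r}}=\lambda^{\min(\frac1{\rho'},\frac1r)}\|f\|_{M_{\rho,r}} .
\]
Given $R$, we choose first $\lambda$ and then $\epsilon$ so small that the rescaled ball satisfies the smallness condition. Scaling back gives the solution map with $T=\lambda^2$.

Finally, let $u_0\in\cS(\R)$. The argument also works for the indices $(\rho,r,1)$ with the same $Y^+$, and we take $\lambda$ small enough for both choices. By uniqueness in $Y^+$, the solution lies in $C([0,T];M^1_{\rho,r})$. So does the classical solution. They coincide by Theorem \ref{thB}, whose proof does not use this subsection.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thA}(b)]
Assume \eqref{cubic}. We show that \eqref{W} holds. Fix $\phi$ with $\hat\phi\in C_c^\infty((-1,1))$ and $\phi(0)=1$. The pairing of $\cA(\phi)$ with $S(T)\phi$ is $\int_0^T\|S(t)\phi\|_4^4\,dt$, so $\cA(\phi)\ne0$. For $f=e^{imx}\phi$ with $m\to\infty$, \eqref{gal} and \eqref{cubic} give $m^s\lesssim m^{3s}$. Hence $s\ge0$.

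Now let $q>2$. By polarisation, the part of $\cA(\phi+g)$ that is quadratic in $g$ has norm $O(\|g\|^2_{M^s_{p,q}})$. Pair it with $S(T)\phi$. Since $\operatorname{Re}\big(2|z|^2|w|^2+z^2\bar w^2\big)\ge|z|^2|w|^2$, we obtain
\begin{equation}\label{pos}
\int_0^T\!\!\int_\R|S(t)g|^2|S(t)\phi|^2\,dx\,dt\lesssim\|g\|^2_{M^s_{p,q}} .
\end{equation}
For $m\ge1$ let $g_m=e^{imx}\phi(x/R_m)$, where $R_m=m$ if $p\ge2$ and $R_m=1$ if $p<2$. By \eqref{gal} there is $\delta\in(0,T)$, independent of $m$, such that $|S(t)g_m|$ and $|S(t)\phi|$ are at least $\frac12$ for $|x|\le\delta$ and $0\le t\le\delta R_m/m$. Apply \eqref{pos} to finite sums $g=\sum\pm c_mg_m$ and average over the signs. This gives
\[
\sum_m|c_m|^2R_m/m\lesssim\|m^sR_m^{1/p}c_m\|_{l^q}^2 .
\]
Equivalently, $\sum m^{-2s-2/\rho}|d_m|^2\lesssim\|d\|_{l^q}^2$. So $m^{-2s-2/\rho}\in l^{(q/2)'}$, which means $s+\frac1\rho+\frac1q>\frac12$.

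The last assertion follows because $\pm6i\cA(f)$ is the third derivative at $0$, in the direction $f$, of the classical map $u_0\mapsto u(T)$.
\end{proof}

\subsection{Unconditional uniqueness}

In this subsection $M_\alpha$ stands for $M_{\infty,\alpha}$, and $r$ is no longer the exponent of \eqref{cases}.

\begin{lemma}\label{emb}
Under \eqref{U} we have $M^s_{p,q}\hookrightarrow M_r\cap L^3_\ul$ for some $r<2$.
\end{lemma}

\begin{proof}
If $q<2$ take $r=q$, and otherwise take any $r\in(\frac32,2)$. Next let $g=\psi(\cdot-y)f$. Integration by parts and Bernstein's inequality give $|\hat g(\xi)|\lesssim_l\sum_n\jb{\xi-n}^{-l}\|\Box_nf\|_\infty$ for every $l$, uniformly in $y$. Hence $\|\jb\xi^{\tilde s}\hat g\|_{\tilde q}\lesssim\|f\|_{M^{\tilde s}_{\infty,\tilde q}}$ for all $\tilde s,\tilde q$. If $\frac32\le q\le3$, the first inequality in \eqref{pitt} now bounds $\|g\|_3$. In the other cases \eqref{U} gives $M^s_{p,q}\hookrightarrow M_{3/2}$, and we use \eqref{pitt} with exponent $\frac32$.
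\end{proof}

Below, H\"older norms in time include the supremum norm.

\begin{lemma}\label{young}
Let $1\le r<2$, $r\le\alpha\le\infty$, $\frac1{r'}<\beta<\frac12$ and $0<T\le1$. Let $u^i=S(t)v^i$, $i=1,2,3$, be bounded in $L^3_\ul$ on $[0,T]$, and suppose that
\[
\mathcal M=\sum_{i=1}^3\|v^i\|_{C^{1/2}([0,T];M_\alpha)}\prod_{l\ne i}\|v^l\|_{L^\infty([0,T];M_r)}
\]
is finite. Then for $0\le t_0<t_1\le T$, with a constant independent of $T$,
\[
\Big\|\int_{t_0}^{t_1}S(-t)\big(u^1\overline{u^2}u^3\big)\,dt\Big\|_{M_\alpha}\lesssim(t_1-t_0)^{1-\beta}\mathcal M .
\]
\end{lemma}

\begin{proof}
Let $P_N$ have symbol $\psi(\xi/N)$. These operators are uniformly bounded on all the spaces involved, and $P_Nu^i(t)\to u^i(t)$ in $L^3_{\rm loc}$. So the integrals formed with $P_Nu^i$ converge in $\cS'$. By Fatou's lemma we may assume that the $u^i$ have compact spatial spectrum.

Extend $v^i$ by constants outside $[0,T]$, multiply by $\eta$, and put $u^i=S(t)v^i$ on all of $\R$. Then $Q_\nu u^i=S(t)(K_\nu*v^i)$, where $K_\nu$ is a Schwartz kernel of width $1/\nu$ with mean zero for $\nu\ge2$. Outside the support of $\eta$ the decay of $K_\nu$ absorbs the factor $\jb t$ in \eqref{bern}. The same applies to $Q_{\le\nu}$. Hence
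\begin{equation}\label{LP}
\|Q_\nu u^i\|_{L^\infty M_\alpha}\lesssim\nu^{-\frac12}\|v^i\|_{C^{1/2}M_\alpha},\qquad\|Q_{\le\nu}u^i\|_{L^\infty M_r}\lesssim\|v^i\|_{L^\infty M_r}.
\end{equation}

Split $\Box_n(u^1\overline{u^2}u^3)=F_n^{\rm res}+F_n$ into the resonant and the nonresonant triples. For $|k|\le10$, the Cauchy--Schwarz inequality gives the bound $\|u^1\|_{M_\alpha}\|u^2\|_{M_2}\|u^3\|_{M_2}$ in $l^\alpha_nL^\infty_x$, and $|j|\le10$ is symmetric. So $F^{\rm res}_n$ contributes $O((t_1-t_0)\mathcal M)$.

Telescoping the products of the functions $Q_{\le\nu}u^i$, we write $F_n=\sum_\nu F_{n}^\nu$. Here $F_{n}^\nu$ consists of three sums. In each of them one factor carries $Q_\nu$, and the other two carry $Q_{\le\nu}$ or $Q_{\le\nu/2}$. By \eqref{mod}, only triples with $|kj|\lesssim\Lambda=\max(\mu,\nu)$ contribute to $Q_\mu F_{n}^\nu$. For each $n$ there are $O(\Lambda\log(2\Lambda))$ of them.

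We discard the other triples and write $Q_\mu$ in the form \eqref{ker}. At each fixed time we apply H\"older's inequality with exponents $r'$ and $r$ to the sum over triples. We then apply Young's inequality $l^{\alpha/r}*l^1*l^1\subset l^{\alpha/r}$, with the factor carrying $Q_\nu$ in the first place. By \eqref{LP},
\[
\sup_t\|Q_\mu F_n(t)\|_{l^\alpha_nL^\infty_x}\lesssim\sum_\nu\max(\mu,\nu)^\beta\nu^{-\frac12}\mathcal M\lesssim\mu^\beta\mathcal M .
\]
For $\mu\ge2$, the function $S(-t)Q_\mu F_n$ is the time derivative of $S(-t)\cL^{-1}Q_\mu F_n$. So the contribution of $F_n$ is bounded by a constant times
\[
\sum_\mu\min(t_1-t_0,\mu^{-1})\,\mu^\beta\mathcal M\lesssim(t_1-t_0)^{1-\beta}\mathcal M .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thB}]
We may assume $T\le1$. Let $u\in\cC_T$ be a weak solution in the extended sense. By Lemma \ref{emb} it is bounded in $M_r\cap L^3_\ul$ for some $r<2$. Taking $T_N=P_N$ in Definition \ref{weak}, we see that $u$ solves \eqref{nls} in distributions, with the pointwise product $|u|^2u\in L^\infty_tL^1_\ul$. Thus $v=S(-t)u$ satisfies
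\begin{equation}\label{duh}
v(t_1)-v(t_0)=\pm i\int_{t_0}^{t_1}S(-t)(|u|^2u)\,dt\quad\text{in }\cS'(\R).
\end{equation}
Since $\|\Box_nf\|_\infty\lesssim\|f\|_{L^1_\ul}$ uniformly in $n$, the function $v$ is Lipschitz with values in $M_\infty$.

Fix $\beta\in(\frac1{r'},\frac12)$ and let $\vartheta=\frac1{2(1-\beta)}<1$. Suppose that $v\in C^{1-\beta}M_\alpha$ for some $\alpha\ge r$, as we know for $\alpha=\infty$. Interpolation with the bound in $L^\infty M_r$ gives $v\in C^{1/2}M_{\tilde\alpha}$, where
\[
\frac1r-\frac1{\tilde\alpha}=\vartheta\Big(\frac1r-\frac1\alpha\Big).
\]
Lemma \ref{young} and \eqref{duh} improve this to $v\in C^{1-\beta}M_{\tilde\alpha}$. Under iteration the exponents tend to $r$. After finitely many steps we have $v\in C^{1/2}M_\alpha$ for some $\alpha<2$ that depends only on $r$ and $\beta$.

Let $\tilde u=S(t)\tilde v$ be a second solution with the same datum, and put $w=v-\tilde v$. Choose $\tilde\beta\in(\frac1{\alpha'},\frac12)$. The difference $|u|^2u-|\tilde u|^2\tilde u$ is a sum of three products, each containing $u-\tilde u$ once. Apply Lemma \ref{young} to them on $[0,T_0]$, with both exponents equal to $\alpha$. Since $w(0)=0$, we get
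\[
\|w\|_{C^{1/2}([0,T_0];M_\alpha)}\le C\,T_0^{\frac12-\tilde\beta}\|w\|_{C^{1/2}([0,T_0];M_\alpha)},
\]
where $C$ depends only on the norms of $v$ and $\tilde v$ in $C^{1/2}([0,T];M_\alpha)$. So $w=0$ on $[0,T_0]$ for small $T_0$. Repeating the argument covers $[0,T]$.
\end{proof}

\subsection{Nonuniqueness}

Let $\mathcal P$ be the set of $u\in C([0,T];M^\circ)$ that are smooth on $(0,T]\times\R$ and have compact support in $[t_*,T]\times\R$ for each $t_*>0$. Put $E(u)=iu_t-u_{xx}\pm|u|^2u$ and
\[
\|f\|_*=\int\frac{|\hat f(\xi)|}{\jb\xi^4}\,d\xi,\qquad
J(f_1,f_2,f_3)=\iiint\frac{|\hat f_1(\xi_1)\hat f_2(\xi_2)\hat f_3(\xi_3)|}{\jb{\xi_1-\xi_2+\xi_3}^4}\,d\xi_1d\xi_2d\xi_3 .
\]
Let $J(u;h)$ be the sum of $J(f_1,f_2,f_3)$ over the seven choices of $f_i\in\{u,h\}$ in which $h$ occurs. For any multiplier $T_N$ with bounded symbol $m_N$,
\begin{equation}\label{Jbound}
\|\cN(T_N(u+h))-\cN(T_Nu)\|_*\le\|m_N\|_\infty^3J(u;h).
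\end{equation}

\begin{lemma}\label{step}
Assume that \eqref{U} fails. Let $u\in\mathcal P$, $0<t_*<T$ and $\delta>0$. There is $h\in C_c^\infty((0,T]\times\R)$ such that, with an absolute constant $C_0$,
\begin{align*}
\|h(t)\|_{M^s_{p,q}}+\|h(t)\|_*&\le\delta&&(0<t\le T),\\
J(u(t);h(t))&\le\delta+C_0\|E(u)(t)\|_*&&(0<t\le T),\\
\|E(u+h)(t)\|_*&\le\delta&&(t_*\le t\le T).
\end{align*}
\end{lemma}

\begin{proof}
Let $K$ and $\lambda$ be large integers. Put $c_j=\gamma j^{-2/3}$ if $1\le j\le K$ and $j\equiv1$ or $2\pmod4$, and $c_j=0$ otherwise. Let
\[
d_l=\sum_{j_1-j_2+j_3=l}c_{j_1}c_{j_2}c_{j_3}.
\]
The nonzero terms of $d_0$ have $(j_1,j_2,j_3)\equiv(1,2,1)\pmod 4$. Hence
\[
d_0=\gamma^3\sum_{\substack{j_1\equiv j_3\equiv1\\ j_1+j_3\le K}}\big(j_1j_3(j_1+j_3)\big)^{-\frac23}\sim\gamma^3\log K .
\]
We choose $\gamma\sim(\log K)^{-1/3}$ so that $d_0=1$. By \eqref{pitt}, all $d_l$ satisfy $d_l\lesssim\sum jc_j^3\lesssim1$. Also $\sum c_j^2\lesssim\gamma^2$.

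Take a smooth $\theta(t)\in[0,1]$ that vanishes near $0$ and equals $1$ on $[t_*,T]$. Take $\chi(x)=\psi(x/R)$ with $R\ge1$ so large that $\chi=1$ on the support of $u(t)$ for all $t\in\operatorname{supp}\theta$. Define
\[
h=\sum_jc_j\,a_j(t,x)e^{i\lambda jx},\qquad
a_j=\begin{cases}\theta\chi,& j\equiv1\pmod4,\\ \mp\theta\,\overline{E(u)},& j\equiv2\pmod4.\end{cases}
\]
In the estimates below the implicit constants may depend on $u,\theta,\chi$, but not on $K,\lambda,t$. For $t\in\operatorname{supp}\theta$ the Fourier transforms of $u$, $a_j$ and $\partial_ta_j$ decay rapidly. We use this together with $\jb{\xi+y}^{-l}\lesssim\jb\xi^l\jb y^{-l}$. First,
\[
\|h\|_*+\|ih_t-h_{xx}\|_*\lesssim\sum_jc_j(\lambda j)^{-2}\lesssim\gamma .
\]
Expand each $h$ in $J(u;h)$ into its summands. The resulting terms are bounded as follows.
\begin{itemize}
\item Those with one factor $h$ give $O\big(\sum c_j(\lambda j)^{-4}\big)=O(\gamma)$.
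\item Those with two factors $h$ give $O\big(\sum c_jc_{j'}\jb{j-j'}^{-4}\big)=O(\gamma^2)$.
\item Those with three factors $h$ and $j_1-j_2+j_3\ne0$ give $O\big(\sum_{l\ne0}d_l(\lambda l)^{-4}\big)=O(\lambda^{-4})$.
\item Those with three factors $h$ and $j_1-j_2+j_3=0$ give at most $J(\chi,\overline{E(u)},\chi)\le C_0\|E(u)\|_*$. Here $C_0$ is absolute because $\int\jb\xi^4|\hat\chi|\,d\xi$ is bounded uniformly in $R\ge1$.
\end{itemize}
For $t\ge t_*$, the terms of $\pm|h|^2h$ with $j_1-j_2+j_3=0$ add up to $-d_0\chi^2E(u)=-E(u)$. They cancel the old error. All other terms of $E(u+h)$ have just been estimated, so $\|E(u+h)\|_*\lesssim\gamma+\lambda^{-4}$ for $t\ge t_*$.

It remains to make $h$ small in $M^s_{p,q}$. We have $\|\Box_n(a_je^{i\lambda jx})\|_p\lesssim_l\jb{n-\lambda j}^{-l}$ for every $l$. By Young's inequality,
\begin{equation}\label{hnorm}
\|h\|_{M^s_{p,q}}\lesssim\lambda^s(\log K)^{-\frac13}\big\|j^{s-\frac23}\big\|_{l^q(1\le j\le K)} .
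\end{equation}
If $s<0$, we choose first $K$ and then $\lambda$ large. If $s\ge0$, we choose first $\lambda$ and then $K$ large. This works because, as \eqref{U} fails, there are only two possibilities. Either $s<\frac23-\frac1q$, and the $l^q$ norm in \eqref{hnorm} is bounded. Or $s=\frac23-\frac1q$ and $q>3$, and it is $O((\log K)^{1/q})=o((\log K)^{1/3})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thC}]
Choose a locally finite smooth partition of unity $(\zeta_i)$ on $(0,T]$, with compact supports, and $f_i\in C_c^\infty(\R)$ such that $\|U(t)-f_i\|_{M^s_{p,q}}\le\varepsilon t/(2T)$ on $\operatorname{supp}\zeta_i$. Then $u^{(0)}=\sum\zeta_if_i$, extended by $u^{(0)}(0)=U(0)$, belongs to $\mathcal P$ and is within $\varepsilon/2$ of $U$.

For $k\ge1$ put $t_k=T/(k+1)$. Apply Lemma \ref{step} to $u^{(k-1)}$ with $t_*=t_k$ and $\delta=2^{-k-1}\varepsilon$. Call the resulting function $h_k$, and let $u^{(k)}=u^{(k-1)}+h_k\in\mathcal P$. The sequence $u^{(k)}$ converges in $C([0,T];M^\circ)$ to a function $u$ with $u(0)=U(0)$ and $\|u-U\|_{\cC_T}\le\varepsilon$.

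Let $T_N$ be Fourier cutoff operators. The series $\sum h_k$ converges uniformly in time in $\|\cdot\|_*$. So for fixed $N$ we have $T_Nu^{(k)}\to T_Nu$ uniformly on $(0,T]\times\R$. For $k\ge2$ and $t\ge t_{k-1}$, the lemma gives $\|E(u^{(k-1)})\|_*\lesssim2^{-k}$, and hence $J(u^{(k-1)};h_k)\lesssim2^{-k}$.

Let $\varphi\in C_c^\infty((0,T)\times\R)$. Summing \eqref{Jbound}, we find for all large $k$ that
\[
\sup_N\big|\big\langle\cN(T_Nu)-\cN(T_Nu^{(k)}),\varphi\big\rangle\big|\lesssim_\varphi2^{-k}.
\]
For fixed $k$, the functions $\cN(T_Nu^{(k)})$ converge to $|u^{(k)}|^2u^{(k)}$ uniformly on the support of $\varphi$. Therefore
\[
\limsup_{N\to\infty}\big|\big\langle iu_t-u_{xx}\pm\cN(T_Nu),\varphi\big\rangle\big|
\lesssim_\varphi2^{-k}+|\langle E(u^{(k)}),\varphi\rangle|+\|u-u^{(k)}\|_{\cC_T}.
\]
The right side tends to $0$ as $k\to\infty$. So $u$ is a weak solution in the extended sense.
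\end{proof}

\begin{remark}
The last proof does not use the smoothness of the symbols required in Definition \ref{cut} for $p>2$, while the proof of Theorem \ref{thB} uses only the single sequence $P_N$. So the threshold \eqref{U} does not depend on that part of the definition.
\end{remark}

\end{document}
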